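\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ws}{W_{\mathrm{sh}}}
\newcommand{\Wl}{W_{\mathrm{lg}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Hodge and Dolbeault spectra on Sasakian manifolds]{The Hodge spectrum of a Sasakian manifold in terms of its Dolbeault Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

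\begin{abstract}
On any complete Sasakian manifold, we diagonalize the Hodge Laplacian in terms of the Dolbeault Laplacian and the Reeb field, in all degrees and with multiplicities. This turns a comparison formula of Habib, Richardson and Wolak into a unitary equivalence. We deduce the optimal lower bound for the Hodge Laplacian on forms of a given charge, together with its limiting case, and sharp upper bounds. We also show that on every compact Sasakian manifold the Ray--Singer torsion and the torsion of the Rumin complex agree up to an explicit factor depending only on the Betti numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian manifold is Sasakian when its metric cone is K\"ahler. The spectrum of such a manifold on differential forms governs the harmonic forms of the cone, and it gives Kaluza--Klein masses in the AdS/CFT correspondence. On a K\"ahler manifold, the identity $\Delta=2\Delta_{\db}$ reduces the Hodge spectrum to the Dolbeault spectrum. The aim of this paper is to carry out this reduction in Sasakian geometry.

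Let $(M^{2n+1},g,\xi)$, $n\geq1$, be a Sasakian manifold with unit Reeb field $\xi$, contact form $\eta=\xi^\flat$ and transverse complex structure $\phi=\nabla\xi$. We follow the conventions of \cite{HRW}. Forms take values in a flat Hermitian bundle $E$, which may be trivial. A form is \emph{horizontal} if $\xi\lrcorner$ annihilates it. The horizontal components of $d$ are $\partial$ and $\db$, with Laplacians $\Delta_\partial$ and $\Delta_{\db}$. We put
\[
L=\tfrac12d\eta\wedge,\qquad \Lambda=L^*,\qquad H=[\Lambda,L],\qquad Q=-i\mathcal L_\xi ,
\]
and call the eigenvalues of $Q$ \emph{charges}. Extending a formula of Schmude \cite{Sch}, Habib, Richardson and Wolak \cite[Theorem 2]{HRW} proved that
\begin{equation}\label{eq:HRW}
\Delta=2\Delta_{\db}+2HQ+Q^2+4L\Lambda+4\eta\wedge\xi\lrcorner H
+2i\eta\wedge(\db^*-\partial^*)+2i\xi\lrcorner(\db-\partial).
\end{equation}
The last two terms exchange horizontal and vertical forms, so the spectrum cannot be read from \eqref{eq:HRW}. The closest earlier results are of three kinds.
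\begin{enumerate}
\item[(I)] In \cite[Theorems 6--8]{HRW}, formula \eqref{eq:HRW} yields upper bounds for first eigenvalues, and those eigenvalues in even degrees that come from functions.
\item[(II)] On Sasaki--Einstein manifolds of dimensions $5$ and $7$, Eager, Schmude and Tachikawa \cite{EST,ES} arranged eigenforms into long and short multiplets.
\item[(III)] On the Heisenberg group, M\"uller, Peloso and Ricci \cite{MPR} reduced $\Delta$ to scalar operators in all degrees, using the Fourier analysis of that group.
\end{enumerate}
See also \cite{Na} for circle bundles. From \cite{MPR} we take the idea of generating all horizontal forms from the spaces $W^k$ below, and from (II) the terminology. Kitaoka \cite{K3} uses a similar decomposition for the Rumin complex.

Assume that $M$ is complete. For $0\leq k\leq n$, let $W^k$ be the space of horizontal $L^2$-forms $\alpha$ of degree $k$ such that
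\[
\Lambda\alpha=\partial^*\alpha=\db^*\alpha=0 .
\]
The commuting self-adjoint operators $\Delta_{\db}$, $\Delta_\partial$, $Q$ act on $W^k$ and split it into the spectral subspaces
\[
W_0^k:\ \Delta_{\db}=Q=0,\qquad
\Ws^k:\ Q\neq0,\ \Delta_\partial\Delta_{\db}=0,\qquad
\Wl^k:\ \Delta_\partial\Delta_{\db}>0 .
\]
Let $\Delta''_p$ be the restriction of $\Delta$ to the closure of the coexact $p$-forms. On the orthogonal complement of the harmonic $p$-forms, $\Delta$ is unitarily equivalent to $\Delta''_p\oplus\Delta''_{p-1}$. It is therefore enough to describe $\Delta''_p$. We set
\[
N_p=\sqrt{\Delta''_p+(n-p)^2},\qquad
R_k=\sqrt{2\Delta_{\db}+(Q+n-k)^2}\quad\text{on }W^k.
\]
The operator $N_p$ is familiar from Cheeger's analysis on cones \cite{Chee}. Sections \ref{sec:identities}--\ref{sec:spectral} lead to our main result.

\begin{theorem}\label{thm:main}
Let $(M^{2n+1},g,\xi)$ be a complete Sasakian manifold and let $0\leq p\leq n$. Both $N_p$ and $N_{2n-p}$ are unitarily equivalent to
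\begin{equation}\label{eq:main}
\begin{split}
R_p\big|_{\Ws^p\oplus\Wl^p}
&\oplus\bigoplus_{\substack{0\leq k<p\\ p-k\ \mathrm{even}}}R_k\big|_{\Ws^k\oplus\Wl^k\oplus\Wl^k}\\
&\oplus\bigoplus_{\substack{0\leq k<p\\ p-k\ \mathrm{odd}}}\Big((R_k+1)\big|_{W^k}\oplus(R_k-1)\big|_{\Wl^k}\Big),
\end{split}
\end{equation}
by unitary maps commuting with $Q$. The $L^2$-harmonic forms of degrees $p$ and $2n+1-p$ are $W^p_0$ and $\eta\wedge L^{n-p}W_0^p$, respectively.
\end{theorem}

No regularity or curvature assumption is made, and the eigenforms are explicit (Remark \ref{rem:eigenforms}). For compact $M$, the description of the harmonic forms goes back to Tachibana \cite{Ta}. The terms with $k=0$ give the eigenvalues of \cite[Theorem 8]{HRW}. The reduction can also be reversed.

\begin{corollary}\label{cor:equiv}
Let $(M^{2n+1},g,\xi)$ be a compact Sasakian manifold and let $m\leq n$. The joint spectra of $(\Delta,Q)$ in degrees $0,\ldots,m$ and those of $(\Delta_{\db},Q)$ in degrees $0,\ldots,m$, counted with multiplicities, determine each other.
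\end{corollary}

Section \ref{sec:estimates} contains the eigenvalue estimates. For $M$ compact, let $\cK^k(q)$ be the space of horizontal $k$-forms of charge $q$ lying in $\ker\Delta_{\db}$ if $q>0$, and in $\ker\Delta_\partial$ if $q<0$. These spaces represent the Kohn--Rossi cohomology and its conjugate \cite[Section 5]{HRW}. We write $b_k=\dim H^k(M,E)$.

\begin{theorem}\label{thm:lower}
Let $(M^{2n+1},g,\xi)$ be a complete Sasakian manifold and let $0\leq p\leq n$. On all forms of degree $p$ or $2n+1-p$,
\[
\Delta\geq Q^2+2(n-p)|Q|.
\]
If $M$ is compact and $q\neq0$, the $p$-forms of charge $q$ that attain equality are exactly the elements of $\cK^p(q)$.
\end{theorem}

In \cite{Sch}, a bound of this form is obtained for forms that are horizontal, vertical or $\db$-closed in the sense of that paper. The lower bound in \cite[Section 7]{HRW} concerns only the block-diagonal part of $\Delta$. Theorem \ref{thm:lower} removes these restrictions, and it is sharp for every $p$.

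\begin{theorem}\label{thm:upper}
Let $(M^{2n+1},g,\xi)$ be a compact Sasakian manifold, $0\leq k\leq n$ and $h=n-k$.
\begin{enumerate}
\item For $q\neq0$, the following are eigenvalues of multiplicity at least $\dim\cK^k(q)$:
\begin{align*}
(|q|+2j)(|q|+2h-2j)&\quad\text{for }\Delta''_{k+2j},\quad 0\leq j\leq h,\\
(|q|+2j+2)(|q|+2h-2j)&\quad\text{for }\Delta''_{k+2j+1},\quad 0\leq j<h.
\end{align*}
\item For $0\leq j<h$, the number $4(j+1)(h-j)$ is an eigenvalue of $\Delta''_{k+2j+1}$ of multiplicity at least $b_k$.
\item If $p\leq n-1$ and $\Theta$ is an eigenvalue of $\Delta''_p$, then $\Theta+4(n-p-1)$ is an eigenvalue of $\Delta''_{p+2}$ of at least the same multiplicity.
\end{enumerate}
\end{theorem}

Part (1) lowers the bound of \cite[Theorem 7]{HRW} in higher degrees; see Remark \ref{rem:compare}. Part (2) is essentially contained in the proof of \cite[Theorem 6]{HRW}. Part (3) needs no cohomological hypothesis, and has a K\"ahler counterpart in \cite{Ar}.

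In Section \ref{sec:torsion}, we apply Theorem \ref{thm:main} to analytic torsion. Let $T_{RS}$ be the Ray--Singer torsion \cite{RS}, and let $T_\cE$ be the torsion of the normalized Rumin complex \cite{K2}. The latter is defined using the metric $d\theta(\cdot,\phi\cdot)+\theta\otimes\theta$, which equals $4g$ for $\theta=2\eta$. Rumin and Seshadri \cite{RSe} proved that the two torsions coincide on three-dimensional CR Seifert manifolds. Kitaoka \cite{K1,K2} found that their ratio is $n!^{\,b_0}$ on spheres and lens spaces. On general contact manifolds, Albin and Quan \cite{AQ} related them through integrals of local invariants that are not known explicitly. Formulas for $T_\cE$ alone appear in \cite{K3,R3,He}. Put
\[
\chi(q)=\sum_{k=0}^n(-1)^k\dim\cK^k(q),\qquad Z(s)=\sum_{q\neq0}\chi(q)|q|^{-s}.
\]

\begin{theorem}\label{thm:torsion}
Let $(M^{2n+1},g,\xi)$ be a compact Sasakian manifold and $E$ a flat Hermitian bundle. Then $Z$ extends meromorphically to $\mathbb C$, with $Z(0)=-\sum_{k=0}^n(-1)^k(n+1-k)b_k$, and
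\begin{equation}\label{eq:RS}
\log T_{RS}(M,E,g)=-Z'(0)-\sum_{k=0}^n(-1)^kb_k\log\big(2^{n-k}(n-k)!\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:comparison}
T_\cE(M,E,4g)=T_{RS}(M,E,4g)\prod_{k=0}^n\big((n-k)!\big)^{(-1)^kb_k}.
\end{equation}
\end{theorem}

In particular, the two torsions are equal in the acyclic case, in every dimension and also for irregular Reeb flows. The last section illustrates the results on the round sphere.

\section{Differentials and K\"ahler identities}\label{sec:identities}

Let $\cA^{r,s}$ denote the horizontal forms of type $(r,s)$, and let $\cA$ be their direct sum. On $\cA^{r,s}$ we have $H=n-r-s$. We use the following identities on $\cA$, from \cite[Section 2 and Theorem 2]{HRW}; see also \cite{R2}:
\begin{gather}
\partial^2=\db^2=0,\quad\{\partial,\db\}=-2iQL,\quad[L,\partial]=[L,\db]=0,\quad[\Lambda,L]=H,\label{eq:rel1}\\
[\Lambda,\partial]=i\db^*,\quad[\Lambda,\db]=-i\partial^*,\quad\{\partial,\db^*\}=0,\quad\Delta_\partial=\Delta_{\db}+2QH.\label{eq:rel2}
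\end{gather}
The operator $Q$ is symmetric and commutes with all the others. The identities are local, so they hold with coefficients in $E$. Put $d_H=\partial+\db$ and $d_H^c=i(\db-\partial)$. For $\varphi,\psi\in\cA$,
\begin{equation}\label{eq:d}
\begin{split}
d(\varphi+\eta\wedge\psi)&=d_H\varphi+2L\psi+\eta\wedge(iQ\varphi-d_H\psi),\\
\delta(\varphi+\eta\wedge\psi)&=d_H^*\varphi-iQ\psi+\eta\wedge(2\Lambda\varphi-d_H^*\psi).
\end{split}
\end{equation}

\begin{lemma}\label{lem:central}
The operator $C$, defined by $C=\Delta_{\db}-2rQ$ on $\cA^{r,s}$, commutes with $\partial$, $\db$, $L$ and their adjoints.
\end{lemma}

\begin{proof}
Clearly $[\Delta_{\db},\db]=0$. From $[\Delta_\partial,\partial]=0$ and $[H,\partial]=-\partial$, we get $[\Delta_{\db},\partial]=2Q\partial$. Finally, $[\Delta_{\db},L]=\{[\db^*,L],\db\}=i\{\partial,\db\}=2QL$. Now $\partial$ and $L$ raise $r$ by one, whereas $\db$ preserves it. Taking adjoints completes the proof.
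\end{proof}

The next two sections are algebraic. They use only the following properties of a joint eigenspace of $C$ and $Q$.

\begin{definition}
A \emph{block} with parameters $(c,q)\in\mathbb R^2$ is a Hilbert space $\cB=\bigoplus_{0\leq r,s\leq n}\cB^{r,s}$ with bounded operators $\partial,\db,L$ of bidegrees $(1,0),(0,1),(1,1)$, such that \eqref{eq:rel1} and \eqref{eq:rel2} hold with $Q=q$ and $H=n-r-s$, and
\begin{equation}\label{eq:block}
\Delta_{\db}=c+2qr,\qquad\Delta_\partial=c+2q(n-s)\qquad\text{on }\cB^{r,s}.
\end{equation}
We define $d$ and $\delta=d^*$ on $\cB\oplus\eta\wedge\cB$ by \eqref{eq:d}.
\end{definition}

\section{Lefschetz decomposition and multiplets}\label{sec:multiplets}

We fix a block $\cB$ and write $\tau=iq$. For $\beta\in\cB$ of degree $m$, induction on $j$ gives
\begin{equation}\label{eq:sl2}
\Lambda L^j\beta=L^j\Lambda\beta+j(n-m-j+1)L^{j-1}\beta .
\end{equation}
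Hence a nonzero primitive $\beta$, that is, one with $\Lambda\beta=0$, has degree $m\leq n$, and $L^j\beta\neq0$ exactly when $j\leq n-m$. Also, mutually orthogonal homogeneous primitive elements generate mutually orthogonal $L$-strings.

A \emph{generator} is a unit vector $\alpha\in\cB^{r,s}$ with $\Lambda\alpha=\partial^*\alpha=\db^*\alpha=0$. Let $k=r+s$ and $h=n-k\geq0$. Let $\lambda$ and $\lambda'=\lambda+2qh$ be the values of $\Delta_{\db}$ and $\Delta_\partial$ on $\alpha$, so that $\|\db\alpha\|^2=\lambda$ and $\|\partial\alpha\|^2=\lambda'$. We set
\[
\sigma=\lambda+\lambda',\qquad\mu=\sigma+q^2,\qquad\rho=\sqrt{\mu+h^2}=\sqrt{2\lambda+(q+h)^2}.
\]
By \eqref{eq:rel2}, both $\partial\alpha$ and $\db\alpha$ are primitive. In particular, they vanish if $h=0$. Thus $\alpha$ has exactly one of three types.
\begin{itemize}
\item \emph{Harmonic}: $\lambda=\lambda'=q=0$. Then $\rho=h$.
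\item \emph{Short}: $q\neq0$ and $\lambda\lambda'=0$. Then $\db\alpha=0$ if $q>0$, and $\partial\alpha=0$ if $q<0$. We have $\sigma=2|q|h$ and $\rho=|q|+h$.
\item \emph{Long}: $\lambda\lambda'>0$. Then $h\geq1$, $\sigma>2|q|h$ and $\rho>|q|+h$.
\end{itemize}
We introduce
\[
u=d_H\alpha,\qquad v=d_H^c\alpha,\qquad w=d_Hv=i(\partial\db-\db\partial)\alpha .
\]

\begin{lemma}\label{lem:table}
We have $d_Hu=-2\tau L\alpha$ and, for all $j\geq0$,
\begin{align*}
d_H^*L^j\alpha&=-jL^{j-1}v,&\Lambda L^j\alpha&=j(h-j+1)L^{j-1}\alpha,\\
d_H^*L^ju&=\sigma L^j\alpha+jL^{j-1}w,&\Lambda L^ju&=j(h-j)L^{j-1}u,\\
d_H^*L^jv&=-2\tau(h-j)L^j\alpha,&\Lambda L^jv&=j(h-j)L^{j-1}v,\\
d_H^*L^jw&=\sigma L^jv+2\tau(h-1-j)L^ju,&\Lambda L^jw&=j(h-1-j)L^{j-1}w-\sigma L^j\alpha .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:rel1}, $d_H^2=(d_H^c)^2=-2\tau L$ and $\{d_H,d_H^c\}=0$. Therefore
\[
d_H^cu=-w,\qquad d_H^cv=-2\tau L\alpha,\qquad d_H^cw=2\tau Lu .
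\]
Since $\{\partial,\db^*\}=0$, we have $d_H^*u=\sigma\alpha$ and $d_H^*v=i(\lambda-\lambda')\alpha=-2\tau h\alpha$. By \eqref{eq:block}, the operator $\{d_H,d_H^*\}=\Delta_\partial+\Delta_{\db}$ equals $\sigma+2q$ on $\partial\alpha$ and $\sigma-2q$ on $\db\alpha$. It thus sends $v$ to $\sigma v-2\tau u$, and
\[
d_H^*w=\sigma v-2\tau u-d_Hd_H^*v=\sigma v+2\tau(h-1)u .
\]
The left column now follows from $[d_H^*,L^j]=-jL^{j-1}d_H^c$, a consequence of \eqref{eq:rel2}. The right column follows from \eqref{eq:sl2} and
\[
\Lambda w=[\Lambda,d_H]v=i(\db^*-\partial^*)v=-\sigma\alpha.\qedhere
\]
\end{proof}

If $h\geq1$, the element $\gamma=w+\frac{\sigma}{h}L\alpha$ is primitive. With inner products linear in the first slot, the lemma gives
\[
\|u\|^2=\|v\|^2=\sigma,\quad\langle u,v\rangle=2\tau h,\quad
\|w\|^2=\langle d_H^*w,v\rangle=\sigma^2-4q^2h(h-1).
\]
Since $\gamma\perp L\alpha$ and $\|L\alpha\|^2=h$, we obtain
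\begin{equation}\label{eq:gamma}
\|\gamma\|^2=\frac{h-1}{h}\,(\sigma^2-4q^2h^2)=\frac{4(h-1)}{h}\,\lambda\lambda' .
\end{equation}
For $h=0$ we set $\gamma=0$. The \emph{multiplet} $V(\alpha)$ is the span of all words in $\partial,\db,L$ applied to $\alpha$.

\begin{proposition}\label{prop:decomp}
The space $V(\alpha)$ is invariant under $\partial,\db,L$ and their adjoints. Its dimension is $h+1$, $2h+1$ or $4h$, according as $\alpha$ is harmonic, short or long. If $\alpha$ runs through an orthonormal basis of $\ker\Lambda\cap\ker\partial^*\cap\ker\db^*$ consisting of elements of pure bidegree, then $\cB$ is the Hilbert sum of the spaces $V(\alpha)$.
\end{proposition}

\begin{proof}
The graded commutator of one of $\partial^*,\db^*,\Lambda$ with one of $\partial,\db,L$ is either a multiple of one of $\partial,\db,\partial^*,\db^*$, or a scalar on each $\cB^{r,s}$. Invariance follows by induction on the length of words.

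By \eqref{eq:rel1}, $V(\alpha)$ is the sum of the $L$-strings of the orthogonal primitive elements $\alpha,\partial\alpha,\db\alpha,\gamma$. When they are nonzero, these strings have lengths $h+1,h,h,h-1$. Together with \eqref{eq:gamma}, this gives the dimensions.

A generator $\alpha'$ is orthogonal to the ranges of $\partial,\db,L$. So $\alpha'\perp\alpha$ implies $\alpha'\perp V(\alpha)$, and then $V(\alpha')\perp V(\alpha)$ by invariance. The orthogonal complement of all the multiplets is bigraded and invariant. If it were nonzero, a nonzero element of least degree in it would be killed by $\Lambda,\partial^*,\db^*$ and orthogonal to the chosen basis, which is impossible.
\end{proof}

\section{The Hodge Laplacian on a multiplet}\label{sec:laplacian}

The finite-dimensional space $\cM(\alpha)=V(\alpha)\oplus\eta\wedge V(\alpha)$ is invariant under $d$ and $\delta$.

\begin{proposition}\label{prop:eigen}
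The coexact elements of $\cM(\alpha)$ lie in degrees $k\leq p\leq k+2h$. In degree $p$, the eigenvalues of $\Delta$ on them are the numbers $\nu^2-(n-p)^2$, where $\nu$ runs through the following list, with multiplicities.
\[
\begin{array}{l|c|c|c}
&\text{harmonic}&\text{short}&\text{long}\\ \hline
p-k\in\{0,2h\}&\text{none}&\rho&\rho\\
p-k\text{ even},\ 0<p-k<2h&\text{none}&\rho&\rho,\ \rho\\
p-k\text{ odd}&\rho+1&\rho+1&\rho+1,\ \rho-1
\end{array}
\]
If $\alpha$ is harmonic, the kernel of $\Delta$ on $\cM(\alpha)$ is spanned by $\alpha$ and $\eta\wedge L^h\alpha$. Otherwise this kernel is zero.
\end{proposition}

\begin{proof}
We write $\cM=\cM(\alpha)$, $V=V(\alpha)$ and $\eta\psi=\eta\wedge\psi$. The symbol $\equiv$ means equality modulo $\ker d$. The operator induced by $\delta d$ on $\cM/\ker d$ is similar to the restriction of $\Delta$ to the coexact elements, so we work in this quotient. By \eqref{eq:d},
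\begin{equation}\label{eq:four}
\begin{aligned}
d(L^j\alpha)&=L^ju+\tau\eta L^j\alpha,&\quad d(\eta L^j\alpha)&=2L^{j+1}\alpha-\eta L^ju,\\
d(L^jv)&=L^jw+\tau\eta L^jv,& d(\eta L^jv)&=2L^{j+1}v-\eta L^jw .
\end{aligned}
\end{equation}
The right-hand sides are $\equiv0$, and $\eta L^h\alpha$ is closed. Hence $\cM/\ker d$ is spanned by
\begin{gather*}
a_j=L^j\alpha\quad(0\leq j\leq h),\qquad a_j'=\eta L^{j-1}v\quad(1\leq j\leq h),\\
x_j=\eta L^j\alpha,\qquad y_j=L^jv\qquad(0\leq j<h).
\end{gather*}
The elements $a_j,a'_j$ have degree $k+2j$, and $x_j,y_j$ have degree $k+2j+1$. Applying $\delta$ to \eqref{eq:four} and using Lemma \ref{lem:table}, we find, with $\mu=\sigma-\tau^2$,
\begin{align*}
\delta da_j={}&\mu L^j\alpha+jL^{j-1}w+\eta\big(2j(h-j)L^{j-1}u+j\tau L^{j-1}v\big),\\
\delta da'_j={}&-4\tau(h-j)L^j\alpha+\tau L^{j-1}w\\
&+\eta\big((\sigma+4j(h-j))L^{j-1}v+2\tau(h-j)L^{j-1}u\big),\\
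\delta dx_j={}&-2(j+1)L^jv+\tau L^ju+\eta\big((\sigma+4(j+1)(h-j))L^j\alpha+jL^{j-1}w\big),\\
\delta dy_j={}&\mu L^jv+2\tau(h-1-j)L^ju\\
&+\eta\big(2j(h-1-j)L^{j-1}w+(2\tau^2(h-j)-2\sigma)L^j\alpha\big).
\end{align*}
We eliminate $u$ and $w$ by means of \eqref{eq:four}. This gives
\begin{equation}\label{eq:even}
\delta da_j\equiv(\mu+4j(h-j))a_j,\qquad\delta da'_j\equiv(\mu+4j(h-j))a'_j,
\end{equation}
and
\begin{equation}\label{eq:odd}
\begin{split}
\delta dx_j&\equiv(\mu+4(j+1)(h-j))x_j-2y_j,\\
\delta dy_j&\equiv-2\mu x_j+(\mu+4j(h-1-j))y_j .
\end{split}
\end{equation}
The scalar in \eqref{eq:even} is $\rho^2-(h-2j)^2$. The matrix of \eqref{eq:odd} is
\[
\big(\rho^2+1-(h-2j-1)^2\big)I+2\begin{pmatrix}h&-\mu\\-1&-h\end{pmatrix},
\]
so its eigenvalues are $(\rho\pm1)^2-(h-2j-1)^2$. As $n-p=h-(p-k)$, it only remains to extract a basis from the spanning set.

Suppose first that $\alpha$ is not harmonic. Then $(\cM,d)$ is acyclic. For $q\neq0$, this follows from $\{d,\xi\lrcorner\}=\tau$. For $q=0$, we have $d_H^2=0$ and $\{d_H,d_H^*\}=\sigma>0$ on $V$, so the subcomplex $V$ and the quotient $\cM/V$ are both acyclic. Consequently $\Delta$ has no kernel on $\cM$, and
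\[
\dim(\cM/\ker d)=\tfrac12\dim\cM=\dim V .
\]

If $\alpha$ is long, then $L^{h-1}\gamma=0$ gives $\frac\sigma ha_h=-L^{h-1}w\equiv\tau a'_h$. We may therefore discard $a_h$. The remaining $4h$ elements span the quotient and so form a basis. This proves the last column.

If $\alpha$ is short, then $v=-i\sgn(q)u$. Hence $a_j'\equiv-2i\sgn(q)a_j$ and $y_j\equiv-|q|x_j$, and the $2h+1$ elements $a_j,x_j$ form a basis. By \eqref{eq:odd} and $\rho=|q|+h$, the eigenvalue on $x_j$ is
\[
\mu+4(j+1)(h-j)+2|q|=(\rho+1)^2-(h-2j-1)^2 .
\]

If $\alpha$ is harmonic, then $u=v=w=0$, $da_j=0$ and $dx_j=2a_{j+1}$. So $x_0,\ldots,x_{h-1}$ is a basis, and the last display holds with $q=\mu=0$. The cohomology of $\cM$ is spanned by $\alpha$ and $\eta L^h\alpha$, both of which are coclosed.
\end{proof}

\begin{remark}\label{rem:eigenforms}
The proof exhibits the eigenforms. For $\alpha$ long, a basis of exact eigenforms in $\cM(\alpha)$ is given by
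\[
L^jd\alpha,\qquad L^jd(\eta\wedge v),\qquad L^jd\big((h\pm\rho)\eta\wedge\alpha-v\big),\qquad 0\leq j<h,
\]
with $\nu=\rho,\ \rho,\ \rho\pm1$, respectively. Applying $\delta$ gives the coexact ones.
\end{remark}

\section{Spectral theory on complete Sasakian manifolds}\label{sec:spectral}

We now decompose $L^2\cA$ into blocks. Consider on $\cA$ the symmetric operator
\[
P=\sqrt2(\db+\db^*)+(-1)^{\deg}Q,\qquad P^2=2\Delta_{\db}+Q^2=2C+4rQ+Q^2 .
\]
The principal symbol of $P^2$ at a covector $\zeta$ is $|\zeta|^2$. If $M$ is compact, ellipticity and Lemma \ref{lem:central} show at once that $L^2\cA$ is the Hilbert sum of the joint eigenspaces of $(C,Q)$, which are finite-dimensional blocks of smooth forms.

In general, we use Chernoff's theorem \cite{Cher}: on a complete manifold, all powers of a symmetric first-order operator whose symbol is bounded on unit covectors are essentially self-adjoint on $C_c^\infty$. It applies to $P$ and to $d+\delta$. The Reeb flow is complete. Lifted to $E$ by parallel transport, it acts unitarily and commutes with $P$. So $P^2$, $Q$ and the bidegree form a strongly commuting self-adjoint family. We define $C,\Delta_{\db},\Delta_\partial$ by its functional calculus.

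\begin{lemma}\label{lem:integral}
Let $M$ be complete, and let $L^2\cA=\int^\oplus\cB(c,q)\,dm(c,q)$ be the direct integral diagonalizing $(C,Q)$. Then almost every $\cB(c,q)$ is a block, and $\partial,\db,L$ and their adjoints act fiberwise. The space $W^k$ and the $L^2$-kernel of $d$ are the direct integrals of the corresponding kernels in the fibers.
\end{lemma}

\begin{proof}
Let $\cF_a$ be the spectral subspace of $(C,Q)$ for $[-a,a]^2$. Since $Q^2\leq P^2$, the union $\cF$ of the $\cF_a$ is the space of forms with bounded spectral support for $P^2$. These forms are smooth by ellipticity.

Let $X$ be one of $\partial,\db,L$ or their adjoints. For $\varphi\in C_c^\infty$, the relation $\Delta_\partial=\Delta_{\db}+2QH$ gives $\|X\varphi\|\leq\mathrm{const}\,\|(1+P^2)\varphi\|$. This estimate, and integration by parts for $X$, extend by density to the domain of $P^2$.

By Lemma \ref{lem:central}, $P^2X=X(P^2+4\epsilon Q)$ as differential operators, where $\epsilon\in\{0,\pm1\}$ is the shift of $r$ by $X$. For $\varphi\in\cF$, it follows that $P^{2l}X\varphi$ lies in $L^2$, with norm growing at most exponentially in $l$. By essential self-adjointness, $X\varphi$ lies in the domain of every $P^{2l}$, and the growth bound gives $X\varphi\in\cF$. If $\varphi\in\cF_a$, then $C^lX\varphi=XC^l\varphi$ and $Q^lX\varphi=XQ^l\varphi$ have norms $O(a^l)$, so $X\varphi\in\cF_a$.

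Thus $X$ is a bounded operator on $\cF_a$ commuting with $C$ and $Q$, and its adjoint there is its formal adjoint. Such an operator is decomposable \cite[Part II]{Di}. The finitely many identities defining a block then hold in almost every fiber.

Finally, if $\alpha\in L^2$ and $X^*\alpha=0$ as a distribution, then $\alpha\perp X\cF_a$ by density. Hence $X^*$ kills the projection of $\alpha$ to each $\cF_a$. The converse holds because distributional kernels are closed. The same argument applies to $d$, by \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces $\cF_a\oplus\eta\wedge\cF_a$ lie in the domain of $\Delta$ and are invariant, so $\Delta$ acts fiberwise as well. In each block, $W_0^k,\Ws^k,\Wl^k$ are spanned by the harmonic, short and long generators of degree $k$, and $R_k\alpha=\rho\alpha$.

Let $p\leq n$. By Proposition \ref{prop:eigen}, a generator of degree $k$ contributes to $N_p$ only if $k\leq p$. In that case $p-k\leq h$, so the first row of the table applies exactly when $k=p$. The table is unchanged when $p$ is replaced by $2n-p$. By Proposition \ref{prop:decomp}, the operators $N_p$, $N_{2n-p}$ and \eqref{eq:main} therefore have, in each block, the same finitely many eigenvalues with the same multiplicities. This proves the equivalence for compact $M$.

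In general, these eigenvalues are Borel functions of $(c,q)$, and the eigenspaces form measurable fields of Hilbert spaces. Measurable fields with equal dimension functions are isomorphic \cite[Part II, Chapter 1]{Di}. This gives a fiberwise unitary equivalence, which commutes with $Q$. The harmonic forms are given by the last assertion of Proposition \ref{prop:eigen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Let $w_k(\lambda,q)$ be the dimension of the subspace of $W^k$ on which $\Delta_{\db}=\lambda$ and $Q=q$. The operator $\Delta_{\db}$ commutes with $\eta\wedge$. So by \eqref{eq:block} and Proposition \ref{prop:eigen}, the triple $(k,\lambda,q)$ determines the spectra of both Laplacians on $\cM(\alpha)$, degree by degree. The lowest degree in $\cM(\alpha)$ is $k$. That component is spanned by $\alpha$, on which $\Delta_{\db}=\lambda$ and $\Delta=2\lambda+2q(n-k)+q^2$. By induction on $k$, either family of joint spectra in degrees at most $m$ is equivalent to the data $w_0,\ldots,w_m$.
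\end{proof}

\section{Eigenvalue estimates}\label{sec:estimates}

We first identify the short generators.

\begin{lemma}\label{lem:KR}
If $M$ is compact, then $\Ws^k$ is the Hilbert sum of the spaces $\cK^k(q)$, $q\neq0$.
\end{lemma}

\begin{proof}
Short generators of charge $q$ belong to $\cK^k(q)$. Conversely, let $\alpha\in\cK^k(q)$ with $q>0$. Then $\db^*\alpha=0$. By \eqref{eq:block}, the nonnegative operator $\Delta_{\db}$ acts on $\partial^*\alpha$ and $\Lambda\alpha$ by $-2q<0$, so these forms vanish. For $q<0$, we exchange $\partial$ and $\db$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may work in a block. Recall that $\rho\geq|q|+n-k$, with strict inequality exactly for long generators. The value $\rho-1$ occurs in \eqref{eq:main} only for long generators with $k<p$. Hence every eigenvalue $\nu$ of $N_p$ or $N_{2n-p}$ satisfies $\nu\geq|q|+n-p$. Equality holds only when $k=p$ and the generator is short. Thus
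\[
\Delta''_p,\ \Delta''_{2n-p}\ \geq\ q^2+2(n-p)|q| .
\]
The rest of the positive spectrum in degrees $p$ and $2n+1-p$ comes from $\Delta''_{p-1}$ and $\Delta''_{2n+1-p}$. It is therefore at least $q^2+2(n-p+1)|q|$. Harmonic forms have charge zero. This proves the inequality.

For $q\neq0$, we have also shown that the $p$-forms attaining equality are spanned by the degree $p$ components of $\cM(\alpha)$, with $\alpha$ short of degree $p$. These span $\cK^p(q)$ by Lemma \ref{lem:KR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Parts (1) and (2) are the short and harmonic columns of Proposition \ref{prop:eigen}, with $\rho=|q|+h$ and $\rho=h$. For (3), note that if $p\leq n-2$, the sum \eqref{eq:main} for $p$ is a direct summand of the sum for $p+2$. If $p=n-1$, then $N_p$ and $N_{p+2}$ are equivalent. We conclude with $(n-p)^2-(n-p-2)^2=4(n-p-1)$.
\end{proof}

\begin{remark}\label{rem:compare}
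Let $\lambda_{1,p}$ be the first positive eigenvalue on $p$-forms. Assume, as in \cite[Theorem 7]{HRW}, that there is a nonzero $\db$-harmonic form of degree $m\leq n$ and charge $q>0$. Then $\cK^m(q)\neq0$ or $\cK^{m-1}(q)\neq0$. Apply Theorem \ref{thm:upper}(1) with $(k,j)=(m,b)$ or $(m-1,b+1)$. In both cases, for $0\leq b\leq n-m$,
\[
\lambda_{1,m+2b+1}\leq q^2+2q(n-m+1)+4(b+1)(n-m-b).
\]
The bound in \cite{HRW} is larger by $4(b+1)$, and controls only the smaller of $\lambda_{1,m+2b}$ and $\lambda_{1,m+2b+1}$.
\end{remark}

\section{Analytic torsion}\label{sec:torsion}

In this section $M$ is compact. After a shift, the long multiplets cancel in an alternating sum.

\begin{proposition}\label{prop:trace}
Let $f$ be a function on $(0,\infty)$ with $f(x)=O(x^{-a})$ at infinity for some $a>2n+1$. Then
\[
\sum_{p=0}^{2n}(-1)^p\Tr f(N_p+p-n)=\sum_{q\neq0}\chi(q)f(|q|)-\sum_{k=0}^n(-1)^kb_k\sum_{j=1}^{n-k}f(2j).
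\]
\end{proposition}

\begin{proof}
By Weyl's law the traces converge absolutely, so we can sum over multiplets. We list the values of $\nu+p-n$ from Proposition \ref{prop:eigen}.

For a long generator, the degrees with $p-k$ even give $\rho-h+2j$ and $\rho-h+2j+2$, for $0\leq j<h$. The degrees with $p-k$ odd give the same list, so the contribution is zero. For a short generator, the even list is $|q|,|q|+2,\ldots,|q|+2h$, and the odd list is the same without $|q|$. The contribution is $(-1)^kf(|q|)$. For a harmonic generator, the even list is empty and the odd list is $2,4,\ldots,2h$. We conclude by Lemma \ref{lem:KR} and $\dim W_0^k=b_k$.
\end{proof}

Let $\zeta_p$ be the zeta function of the positive spectrum of $\Delta$ on $p$-forms, and let $\widehat\zeta_p$ be that of $\Delta''_p$. Since $\zeta_p=\widehat\zeta_p+\widehat\zeta_{p-1}$, the Ray--Singer torsion is given by
\begin{equation}\label{eq:defRS}
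2\log T_{RS}=\sum_p(-1)^pp\,\zeta_p'(0)=-\sum_p(-1)^p\widehat\zeta_p{}'(0).
\end{equation}
The next lemma is an instance of the well-known absence of a multiplicative anomaly in odd dimensions.

\begin{lemma}\label{lem:anomaly}
Let $\ell=n-p$ and $Y_p(s)=\frac12\Tr\big((N_p+\ell)^{-s}+(N_p-\ell)^{-s}\big)$. Then $Y_p$ extends meromorphically to $\mathbb C$ and is regular at $0$, with $\widehat\zeta_p(0)=Y_p(0)$ and $\widehat\zeta_p{}'(0)=2Y_p'(0)$.
\end{lemma}

\begin{proof}
The heat trace of $\Delta''_p$ is an alternating sum of heat traces of Hodge Laplacians and Betti numbers. As $\dim M$ is odd, its small-time expansion consists of a constant and odd powers of $t^{1/2}$. Multiplying by $e^{-t\ell^2}$ and taking the Mellin transform, we see that $A(s)=\Tr N_p^{-s}$ is meromorphic, with poles at odd integers only. With $(s)_j=s(s+1)\cdots(s+j-1)$, the binomial series gives
\[
\widehat\zeta_p(s)=\sum_{j\geq0}\frac{(s)_j}{j!}\ell^{2j}A(2s+2j),\qquad
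Y_p(s)=\sum_{j\geq0}\frac{(s)_{2j}}{(2j)!}\ell^{2j}A(s+2j).
\]
The tails converge locally uniformly, because the least eigenvalue of $N_p$ exceeds $|\ell|$. Since $A$ is regular at every even integer, both functions equal $A(0)$ at $0$, and
\[
\widehat\zeta_p{}'(0)=2A'(0)+\sum_{j\geq1}\frac{\ell^{2j}}{j}A(2j)=2Y'_p(0).\qedhere
\]
\end{proof}

We recall the definition of $T_\cE$ from \cite{R1,K2}, in our normalization. Let $\cE^m$, $m\leq n$, be the space of primitive horizontal $m$-forms, and let $\Pi$ be the projection onto primitive forms. Put
\[
d_\cE=(n-m)^{-1/2}\,\Pi d_H\ \text{ on }\cE^m\ (m<n),\qquad
D=\eta\wedge\big(iQ+\tfrac12d_HL^{-1}d_H\big)\ \text{ on }\cE^n .
\]
With adjoints taken for $g$, the Rumin Laplacian of the metric $4g$ is
\[
\Delta_\cE=\tfrac1{16}(d_\cE d_\cE^*+d_\cE^*d_\cE)^2\ \ (m<n),\qquad
\Delta_\cE=\tfrac1{16}(d_\cE d_\cE^*)^2+\tfrac14D^*D\ \ (m=n).
\]
Then $2\log T_\cE=\kappa'(0)$, where $\kappa(s)=\sum_{m=0}^n(-1)^{m+1}(n+1-m)\zeta(\Delta_\cE|_{\cE^m})(s)$ and the zeta functions run over positive eigenvalues. Versions of the next lemma are due to Rumin \cite{R3} for circle actions and to Kitaoka \cite{K3}. We give a proof covering every case that we need.

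\begin{lemma}\label{lem:rumin}
We have $\kappa(s)=-2^{2s}Z(2s)$.
\end{lemma}

\begin{proof}
The decomposition into multiplets reduces $\Delta_\cE$. The primitive elements of $V(\alpha)$ are spanned by $\alpha,u,v,\gamma$. We claim that $\Delta_\cE$ acts on them by $(\sigma/4h)^2$ if $h\geq1$, and by $(q/2)^2$ if $h=0$.

For $h=0$, we have $D\alpha=\tau\eta\wedge\alpha$, and the claim follows. Let $h\geq1$. Then $d_\cE\alpha=h^{-1/2}u$ has squared norm $\sigma/h$. Since $d_Hu=-2\tau L\alpha$, we have $d_\cE u=0$ if $h\geq2$, and $Du=0$ if $h=1$. This proves the claim on $\alpha$ and $u$, which settles the harmonic and short cases.

For $\alpha$ long, let $v'$ be the component of $v$ orthogonal to $u$. Then $d_\cE^*v'=0$ and $\|v'\|^2=(\sigma^2-4q^2h^2)/\sigma$. If $h\geq2$, then $d_\cE v'=(h-1)^{-1/2}\gamma$ has squared norm $\frac\sigma h\|v'\|^2$ by \eqref{eq:gamma}. Also $V(\alpha)$ has no nonzero primitive element of degree $k+3$. This gives the claim on $v'$ and $\gamma$. If $h=1$, then $\gamma=0$ and $w=-\sigma L\alpha$. Hence $Dv'=\eta\wedge(\tau v-\frac\sigma2u)$ has squared norm $\frac\sigma4(\sigma^2-4q^2)=\frac{\sigma^2}{4}\|v'\|^2$, and the claim follows again.

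A long multiplet thus enters $\kappa$ with the weight $\pm\big((h+1)-2h+(h-1)\big)=0$. A short one has the eigenvalue $(q/2)^2$ and the weight $(-1)^{k+1}\big((h+1)-h\big)$. Harmonic generators lie in the kernel. All rearrangements are valid for $\operatorname{Re}s$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $B(s)=\sum_{k=0}^n(-1)^kb_k\sum_{j=1}^{n-k}(2j)^{-s}$. Since $N_p$ and $N_{2n-p}$ are equivalent, Proposition \ref{prop:trace} with $f(x)=x^{-s}$ gives
\[
\sum_p(-1)^pY_p(s)=Z(s)-B(s).
\]
So $Z$ is meromorphic and regular at $0$. By Lemma \ref{lem:anomaly} and \eqref{eq:defRS},
\[
\log T_{RS}(g)=-Z'(0)+B'(0),\qquad\sum_p(-1)^p\widehat\zeta_p(0)=Z(0)-B(0).
\]
The first equality is \eqref{eq:RS}. In odd dimensions $\zeta_p(0)=-b_p$, and $b_{2n+1-k}=b_k$. Hence the left-hand side of the second equality is
\[
\sum_p(-1)^pp\,b_p=-\sum_{k=0}^n(-1)^k(2n-2k+1)b_k,
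\]
which gives the stated value of $Z(0)$.

Replacing $g$ by $4g$ multiplies $\widehat\zeta_p(s)$ by $4^s$. Therefore
\begin{align*}
\log T_{RS}(4g)&=-Z'(0)+B'(0)-\big(Z(0)-B(0)\big)\log2\\
&=-Z'(0)-Z(0)\log2-\sum_{k=0}^n(-1)^kb_k\log (n-k)!\,.
\end{align*}
By Lemma \ref{lem:rumin}, $\log T_\cE=-Z'(0)-Z(0)\log2$. This proves \eqref{eq:comparison}.
\end{proof}

\section{Example on the round sphere}

Let $M=\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, with $E$ trivial. For $0\leq k\leq n$ and an integer $q\geq k+1$, consider the restriction to $M$ of
\[
z_0^{\,q-k-1}\Big(\sum_lz_l\partial_{z_l}\Big)\lrcorner\,(dz_0\wedge\cdots\wedge dz_k).
\]
It is a nonzero horizontal $\db$-closed form of type $(k,0)$ and charge $q$. So it lies in $\cK^k(q)$, and its conjugate lies in $\cK^k(-q)$. Theorem \ref{thm:lower} is thus sharp in every degree, for infinitely many charges.

The first eigenvalue of $\Delta''_p$ on the sphere is $(p+1)(2n+1-p)$ \cite{GM}. This is the number in the first line of Theorem \ref{thm:upper}(1) for $q=k+1$ and $p=k+2j$, whatever $k$ and $j$ are. It is also the number in part (2) for $k=0$, and these first eigenvalues satisfy the relation in part (3) exactly. None of these three upper bounds for the first coexact eigenvalue can therefore be lowered.

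For $n\geq2$, we get $\lambda_{1,1}=2n+1$ and $\lambda_{1,2}=4n$. Taking $m=1$ and the forms $\eta$ and $z_0\eta$, we see that the first inequality in each of \cite[Theorems 6 and 7]{HRW} has to be read as non-strict.

Finally, we check the multiplicities on $\mathbb S^3$. The scalar eigenvalue $l(l+2)$ gives $(l+1)^2$ generators with $\rho=l+1$. For $l\geq1$, exactly $2(l+1)$ of them are short and $l^2-1$ are long. Moreover $\dim\cK^1(q)=|q|-1$ for every integer $q\neq0$. By Theorem \ref{thm:main}, the eigenvalue $\nu^2$ of $\Delta''_1$, for an integer $\nu\geq2$, has multiplicity
\[
2(\nu-1)+(\nu-1)^2+(\nu^2-1)=2(\nu^2-1),
\]
which is the classical value. Here $\chi(q)=2$ for all these $q$, so $Z$ is four times the Riemann zeta function. Formula \eqref{eq:RS} then gives $T_{RS}(\mathbb S^3)=2\pi^2$, in agreement with the value recalled in \cite{K2} after rescaling the metric.

\end{document}
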